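\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{De}{Definition}
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}

\def\Q{{\mathbb Q}}
\def\kk{{\Bbbk}}
\def\cZ{{\mathcal Z}}
\def\al{\alpha}
\def\t{\otimes}
\def\xto#1{\xrightarrow{#1}}

\begin{document}

\title[Gottlieb elements above the dimension]{On Gottlieb elements above the dimension and spaces with periodic rational cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2N$-conjecture predicts that the rational Gottlieb groups of a simply connected finite complex $X$ of dimension $N$ vanish in degrees at least $2N$. We prove this, with no further hypothesis on $X$, for all Gottlieb elements that come from a commutative group mapping to the centre of $X$. We also classify such elements in all degrees above $N$: each is a higher Whitehead power carried by a retract of $X$ with truncated polynomial cohomology. The main step shows that a simply connected space of finite type with periodic rational cohomology has an Eilenberg--Mac Lane space as a rational retract. The conjecture for arbitrary Gottlieb elements is not settled here.
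\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine in which degrees a commutative group acting on a finite complex can be detected by rational homotopy groups.

Following Pirashvili \cite{pir}, we call the identity component $\cZ X$ of $Map(X,X)$ the \emph{centre} of $X$. The \emph{Gottlieb group} $G_n(X)$ is the image of the evaluation map $\pi_n(\cZ X)\to\pi_n(X)$, see \cite{got}. For a homotopy $2$-type, Pirashvili models $\cZ X$ by a Drinfeld centre and uses this to compute $G_1(X)$. For finite complexes it is not even known in which degrees the rational Gottlieb groups lie.

Let $X$ be simply connected with finite-dimensional rational cohomology, and let $N$ be the largest degree in which this cohomology is nonzero. F\'elix and Halperin \cite{fh} proved that $G_*(X_\Q)$ is finite-dimensional and concentrated in odd degrees. Their theorem gives no bound on these degrees. The \emph{$2N$-conjecture} (\cite[p.~518]{fht}, see also \cite{ls}) asserts that
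$$G_n(X_\Q)=0\quad\text{for } n\geq 2N.$$
For elliptic spaces this follows from the work of Friedlander and Halperin \cite{frh}. Lupton and Smith \cite{ls} proved it for Gottlieb elements whose differential in the minimal model is a monomial.

An element of $G_n(X_\Q)$ comes from a map $S^n\to\cZ X_\Q$. For odd $n$ the rational sphere is the commutative group $K(\Q,n)$. We call the element \emph{symmetric} if it comes from a loop map $K(\Q,n)\to\cZ X_\Q$, see Definition \ref{sym}. The symmetric elements of odd degree are exactly the fibre inclusions of rational spherical fibrations with total space $X_\Q$. They include all elements produced by homotopy actions of connected compact Lie groups or connected commutative topological groups, and by fibrations over simply connected $H$-spaces.

Our main result, Theorem \ref{main}, classifies the nonzero symmetric elements $\al$ of degree $n>N$. One always has $n+1=kr$ with $k\geq2$ and $r$ even. There is a fibration with a section
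$$F\to X_\Q\to P(r,k),\qquad H^*(P(r,k);\Q)=\Q[t]/(t^k),\quad |t|=r,$$
and $\al$ comes from $P(r,k)$. In particular $(k-1)r\leq N$, which gives
$$n\leq 2N-1,$$
with equality only for rational spheres of even dimension (Corollary \ref{bound}). We assume nothing about formality, the size of $\pi_*(X)$ or the form of the differential.

The homotopy orbit space associated with $\al$ has periodic cohomology, and the classification is deduced from a general theorem on such spaces. If $Y$ is simply connected of finite type and has periodic rational cohomology of minimal period $r$, then $K(\Q,r)$ is a retract of $Y_\Q$ (Theorem \ref{periodic}). Thus a periodicity class of minimal degree is nonzero on a sphere, and cannot be a Massey product of any length. To prove this we invert the class and construct a residue field of the resulting algebra. The method is due to Mathew \cite{mat}; we explain the relation in Section \ref{compare}.

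We do not prove the full $2N$-conjecture. A map $S^n\to\cZ X_\Q$ need not be homotopic to a loop map, the first obstruction being its Samelson square. Proposition \ref{finite} shows that a counterexample would have to be obstructed at some finite stage.

Section \ref{prelim} collects the background and introduces symmetric elements. Section \ref{residue} contains the algebraic argument, and Section \ref{topology} the topological results.

\section{Preliminaries on Sullivan algebras and Gottlieb groups}\label{prelim}

Our reference for rational homotopy theory is \cite{fht}. Cohomology of spaces has rational coefficients, and $\kk$ denotes a field of characteristic zero.

\subsection{Sullivan algebras}

A \emph{cdga} is a graded commutative differential algebra over $\kk$ with differential of degree $+1$. It is graded by all integers and may be unbounded. A \emph{Sullivan algebra} is a cdga $(\Lambda V,d)$, with $V$ in positive degrees, such that $V$ has a well-ordered basis in which each $dv$ is a polynomial in earlier basis elements. We need the usual lifting lemma with unbounded targets.

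\begin{Le}\label{lift}
Let $\phi:C'\to C$ be a quasi-isomorphism of cdgas and let $f:M\to C$ be a morphism from a Sullivan algebra. Then there is a morphism $g:M\to C'$ with $H(\phi g)=H(f)$.
\end{Le}

\begin{proof}
Extend $\phi$ to a surjection $C'\t\Lambda(U\oplus dU)\to C$. Since $\Lambda(U\oplus dU)$ has cohomology $\kk$, this is again a quasi-isomorphism. Its kernel is acyclic, so $f$ lifts to it one generator at a time. Compose the lift with the retraction onto $C'$ which kills $U$ and $dU$.
\end{proof}

\subsection{Fibrations over Eilenberg--Mac Lane spaces}\label{model}

Let $X$ be simply connected of finite rational type, with minimal model $(\Lambda V,d)$, and let $m\geq2$ be even. By \cite[\S15]{fht}, the total space of a fibration $X_\Q\to Y\to K(\Q,m)$ has a Sullivan model
\begin{equation}\label{M}
M=(\Q[e]\t\Lambda V,D),\qquad |e|=m,\quad De=0,\quad M/eM=(\Lambda V,d).
\end{equation}
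For degree reasons,
\begin{equation}\label{alpha}
Dv=dv+\al(v)e\quad\text{for } v\in V^{m-1}.
\end{equation}
Up to sign, the linear form $\al\in Hom(V^{m-1},\Q)=\pi_{m-1}(X_\Q)$ is the image of the fundamental class under the connecting homomorphism.

Let $H$ be a graded commutative algebra in nonnegative degrees with $H^0=\kk$. An element $e\in H^m$, $m>0$, is a \emph{periodicity class} if multiplication by $e$ is a bijection $H^j\to H^{j+m}$ for all $j\geq0$. Then $e^2\neq0$, so $m$ is even.

\begin{Le}\label{gysin}
Let $M$ be a cdga of the form (\ref{M}) over $\kk$. Suppose that $H^j(\Lambda V)=0$ for $j>N$ and that $m\geq N+2$. Then $e$ is a periodicity class in $H(M)$, and $H(\Lambda V)=H(M)/eH(M)$.
\end{Le}

\begin{proof}
The sequence $0\to M\xto{e}M\to\Lambda V\to0$ gives exact sequences
$$H^{j+m-1}(\Lambda V)\to H^j(M)\xto{e}H^{j+m}(M)\to H^{j+m}(\Lambda V).$$
The outer terms vanish for $j\geq0$, which proves the first claim. In particular $e$ acts injectively on $H(M)$, and the second claim follows from the same long exact sequence.
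\end{proof}

\subsection{Symmetric Gottlieb elements}

Gottlieb \cite{got} showed that $G_n(X)$ is the union of the images of the connecting homomorphisms $\pi_{n+1}(B)\to\pi_n(X)$ of all fibrations with fibre $X$, and that it suffices to take $B=S^{n+1}$. For a simply connected finite complex, $G_n(X)\t\Q=G_n(X_\Q)$ by \cite{lang}.

\begin{De}\label{sym}
An element $\al\in\pi_n(X_\Q)$ is \emph{symmetric} if there is a fibration $X_\Q\to Y\to K(\Q,n+1)$ whose connecting homomorphism sends the fundamental class to $\al$.
\end{De}

Such a fibration is classified by a map $K(\Q,n+1)\to B\cZ X_\Q$, so this agrees with the description in the introduction. Symmetric elements are Gottlieb elements, and rational multiples of symmetric elements are symmetric.

\begin{Pro}\label{sources}
Let $X$ be simply connected of finite rational type, let $n\geq3$ be odd and let $\al\in\pi_n(X_\Q)$.
\begin{enumerate}[leftmargin=*]
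\item[i)] Let $X\to E\to B$ be a fibration, with $B$ simply connected and $B_\Q$ an $H$-space. If $\al$ is in the image of the rational connecting homomorphism, then $\al$ is symmetric.
\item[ii)] The element $\al$ is symmetric if and only if $\al:S^n_\Q\to X_\Q$ is the homotopy fibre of a map from $X_\Q$ to a simply connected space.
\item[iii)] Suppose that the minimal model of $X$ is $\Lambda W\t\Lambda(v)$, with $|v|=n$, and that $v$ occurs in the differential of no generator. If $\al(v)=1$ and $\al(W)=0$, then $\al$ is symmetric.
\end{enumerate}
\end{Pro}

\begin{proof}
i) A simply connected rational $H$-space is a product of Eilenberg--Mac Lane spaces. Hence each element of $\pi_{n+1}(B_\Q)$ is the image of the fundamental class under a map $K(\Q,n+1)\to B_\Q$. Pull back the rationalised fibration along this map.

ii) In Definition \ref{sym}, the homotopy fibre of $X_\Q\to Y$ is $K(\Q,n)=S^n_\Q$. Conversely, a fibration with fibre $K(\Q,n)$ over a simply connected base is principal.

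iii) The inclusion of $\Lambda W$ in $\Lambda W\t\Lambda(v)$ is a model of a map as in ii).
\end{proof}

Part i) applies to the Borel construction of an action of a connected group which is either commutative or compact Lie. The connecting homomorphism is then induced by the orbit map. The generators in part iii) are called \emph{terminal} in \cite{ls}.

\section{The residue field of a periodic algebra}\label{residue}

In this section we map a periodic cdga with local cohomology to a graded field \emph{of the same period}. We first kill the nilpotent classes of even degree (Lemma \ref{even}) and then the classes of odd degree (Lemma \ref{odd}). Both operations create new cohomology, and the point is to show that no new units appear. The result is Proposition \ref{field}, and the form used later is Corollary \ref{persul}.

\subsection{Definition}

\begin{De}
A cdga $C$ is \emph{local periodic} if
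\begin{enumerate}[leftmargin=*]
\item[i)] each $H^j(C)$ is finite-dimensional,
\item[ii)] $H(C)$ contains a homogeneous unit of positive degree,
\item[iii)] $H^0(C)\neq0$, and each of its elements is the sum of a scalar and a nilpotent element.
\end{enumerate}
The least positive degree of a homogeneous unit of $H(C)$ is the \emph{period} of $C$.
\end{De}

\begin{Le}\label{split}
Let $C$ be local periodic of period $r$, and let $t\in H^r(C)$ be a unit. Then $r$ is even, each homogeneous element of $H(C)$ is either a unit or nilpotent, and
$$H(C)=\kk[t^{\pm1}]\oplus\mathfrak n,$$
where $\mathfrak n$ is the ideal spanned by the homogeneous nilpotent elements.
\end{Le}

\begin{proof}
Elements of odd degree have square zero, so $r$ is even. The degrees of homogeneous units form the group $r\mathbb Z$. If $x$ has degree $j$, then $x^rt^{-j}\in H^0(C)$ is a unit or nilpotent, and hence so is $x$. If $x$ is a unit, then $j=ir$ and $xt^{-i}$ is a scalar plus a nilpotent element. The sum is direct because nonzero multiples of $t^i$ are units.
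\end{proof}

\subsection{Killing classes of even degree}

\begin{Le}\label{square}
Let $C\to C'$ be a surjection of cdgas whose kernel $I$ satisfies $I^2=0$. Suppose that each $H^j(C')$ is finite-dimensional. If $C$ is local periodic of period $r$, then so is $C'$.
\end{Le}

\begin{proof}
The kernel of $H(C)\to H(C')$ is the image of $H(I)$ and has square zero. Hence $H(C')\neq0$. A unit $t\in H^r(C)$ maps to a unit of $H(C')$, which we also denote by $t$.

Since $I^2=0$, the complex $I$ is a $C'$-module. The connecting homomorphism $\delta:H(C')\to H(I)$ is computed by lifting a cocycle to $C$ and applying $d$. It therefore satisfies
$$\delta(ab)=a\,\delta(b)+b\,\delta(a)$$
for classes $a,b$ of even degree. Its kernel is the image of $H(C)$.

Let $a\in H^0(C')$. This algebra is finite-dimensional, so there is a Jordan decomposition $a=s+\nu$ in it, with $\nu$ nilpotent and $s$ a root of a separable polynomial $f$. The element $f'(s)$ is invertible and
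$$f'(s)\,\delta(s)=\delta(f(s))=0.$$
Thus $s$ comes from $H^0(C)$. It follows that $s$, and hence $a$, is a scalar plus a nilpotent element. So $C'$ is local periodic.

Now let $u\in H^j(C')$ be a unit. Then $j$ is even and $u^rt^{-j}=\lambda(1+\nu)$ with $\lambda\in\kk^\times$ and $\nu$ nilpotent. The binomial series provides an $r$-th root of $1+\nu$ in $H^0(C')$. Dividing $u$ by this root, we may assume that $u^r=\lambda t^j$. Then
$$ru^{r-1}\delta(u)=\delta(\lambda t^j)=0,$$
so $u$ comes from a class in $H^j(C)$. This class is not nilpotent, so it is a unit by Lemma \ref{split}. Hence $r$ divides $j$.
\end{proof}

\begin{Le}\label{even}
Let $C$ be local periodic of period $r$, and let $x\in C$ be a cocycle of even degree whose class is nilpotent. Then $C\t\Lambda(y)$, with $dy=x$, is local periodic of period $r$.
\end{Le}

\begin{proof}
Introduce a polynomial variable $s$ of degree $|x|$ and put
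$$E=C[s]\t\Lambda(y),\qquad ds=0,\quad dy=x-s.$$
Since $E=C\t\Lambda(y,dy)$, the inclusion $C\to E$ is a quasi-isomorphism. Let $E_i=E/s^iE$. The cdga in the statement is $E_1$. It is an extension of a shift of $C$ by $C$, and $E_i$ has a finite filtration by shifts of $E_1$. Therefore each $H(E_i)$ is finite-dimensional in every degree.

Choose $q\geq1$ with $[x]^q=0$. As $[s]=[x]$ in $H(E)$, we have $s^q=db$ for some $b\in E$. Multiplication by $s^q$ is injective on $E$. Hence the morphism
$$E\t\Lambda(z)\to E_q,\qquad dz=s^q,\quad z\mapsto0,$$
is a quasi-isomorphism. Replacing $z$ by the cocycle $z'=z-b$, we obtain an isomorphism of algebras
$$H(E_q)\cong H(C)\t\Lambda(z').$$
The degree of $z'$ is odd, so the ideal $(z')$ has square zero. Thus $E_q$ is local periodic of period $r$. Each map in the chain $E_q\to E_{q-1}\to\dots\to E_1$ is a surjection with square zero kernel, and Lemma \ref{square} completes the proof.
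\end{proof}

\subsection{Killing classes of odd degree}

Killing an odd class can make the cohomology infinite-dimensional. This does no harm once the even nilpotent classes have been removed.

\begin{Le}\label{odd}
Let $C$ be a cdga with $H^{even}(C)=\kk[t^{\pm1}]$, where $|t|>0$. Let $x\in C$ be a cocycle of odd degree with $[x]\neq0$, and let $C'=C[w]$ with $dw=x$. Then $H^{even}(C)\to H^{even}(C')$ is an isomorphism.
\end{Le}

\begin{proof}
The operator $\partial=\partial/\partial w$ is a $C$-linear, locally nilpotent chain map of even degree. It is surjective with kernel $C$, because $\kk$ has characteristic zero. We obtain an exact sequence
$$H(C)\xto{i}H(C')\xto{\partial}H(C')\xto{\delta}H(C).$$
Since $\partial w=1$ and $dw=x$, we have $\delta(1)=[x]\neq0$. Thus $1\in H(C')$ is nonzero and is not in the image of $\partial$. Nonzero homogeneous elements of $\kk[t^{\pm1}]$ are units, so $i$ is injective in even degrees.

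Let $a\in H(C')$ have even degree, and suppose that $\partial a\neq0$. Take the largest $j\geq1$ with $\partial^ja\neq0$. Then $\partial^ja$ comes from $H^{even}(C)$, so it equals $\lambda t^q$ with $\lambda\neq0$. This gives
$$\partial(\lambda^{-1}t^{-q}\,\partial^{j-1}a)=1,$$
a contradiction. Hence $\partial a=0$ and $a$ is in the image of $i$.
\end{proof}

\subsection{The residue map}

We give $\kk[t]$ and $\kk[t^{\pm1}]$ the zero differential.

\begin{Pro}\label{field}
Let $C$ be local periodic of period $r$, let $t\in H^r(C)$ be a unit, and let $f:M\to C$ be a morphism from a Sullivan algebra. Then there is a morphism of cdgas $\psi:M\to\kk[t^{\pm1}]$ which induces the composite
$$H(M)\xto{H(f)}H(C)\to H(C)/\mathfrak n=\kk[t^{\pm1}].$$
\end{Pro}

\begin{proof}
We first construct a chain $C=C_0\subset C_1\subset\cdots$ of local periodic cdgas of period $r$. Given $C_i$, choose a basis of the nilpotent classes in each of the degrees $0,2,\dots,r-2$. Kill these finitely many classes in turn by Lemma \ref{even}, and call the result $C_{i+1}$. Since $t$ is a unit, every even nilpotent class of $C_i$ dies in $C_{i+1}$. Cohomology commutes with increasing unions, so by Lemma \ref{split} the union $C_\infty$ satisfies
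$$H^{even}(C_\infty)=\kk[t^{\pm1}].$$

Next, well-order the odd classes of $C_\infty$. Kill each of them in turn by Lemma \ref{odd}, omitting those which have already become zero and taking unions at limit ordinals. The even cohomology is unchanged. Repeat this procedure countably many times and take the union. We obtain a cdga $\bar C\supset C$ with $H(\bar C)=\kk[t^{\pm1}]$. The map $H(C)\to H(\bar C)$ fixes $t$ and kills $\mathfrak n$.

Let $\tau\in\bar C$ be a cocycle representing $t$. Localisation is exact and $t$ is a unit, so both morphisms
$$\bar C\to\bar C[\tau^{-1}]\leftarrow\kk[t^{\pm1}],\qquad t\mapsto\tau,$$
are quasi-isomorphisms. Apply Lemma \ref{lift} to the second of them and to the composite $M\to\bar C[\tau^{-1}]$.
\end{proof}

\begin{Co}\label{persul}
Let $M$ be a Sullivan algebra with finite-dimensional cohomology in each degree, and let $e\in H^m(M)$ be a periodicity class. Let $r$ be the least degree of a periodicity class, and let $y\in H^r(M)$ be one. Then
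\begin{enumerate}[leftmargin=*]
\item[i)] $m=kr$ and $e=cy^k$ for some $k\geq1$ and $c\in\kk^\times$,
\item[ii)] there is a morphism $\psi:M\to\kk[t]$, with $|t|=r$, such that $H(\psi)(y)=t$.
\end{enumerate}
\end{Co}

\begin{proof}
Let $C$ be obtained from $M$ by inverting a cocycle representing $e$. Then $H(C)=H(M)[e^{-1}]$, and $H^j(M)\to H^j(C)$ is bijective for $j\geq0$. In particular $H^0(C)=\kk$, so $C$ is local periodic.

A class of positive degree in $H(M)$ is a periodicity class exactly when it acts bijectively on $H(C)$, that is, when it is a unit there. Hence $C$ has period $r$. It follows that $r$ divides $m$ and that $ey^{-m/r}$ is a nonzero element of $H^0(C)=\kk$. This proves i).

For ii), apply Proposition \ref{field} with $t=y$. As $M$ lies in nonnegative degrees, the image of $\psi$ is contained in $\kk[t]$.
\end{proof}

\subsection{Comparison with Mathew's residue fields}\label{compare}

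Mathew \cite{mat} constructed residue fields for noetherian rational $E_\infty$-rings with a unit of degree two, and proved that they are unique. For $r=2$, Proposition \ref{field} is a special case of his theorem. The plan of killing even classes first, and of controlling them through nilpotent thickenings, is also his. Iterated killing of even classes appears as well in the work of Gorokhovsky, Sullivan and Xie \cite{gsx}. We have given a direct proof for an arbitrary period because our application depends on the exact value of $r$, which is lost when a unit of degree two is adjoined.

\section{Application in topology}\label{topology}

\subsection{Periodic cohomology and the main theorem}

\begin{Th}\label{periodic}
Let $Y$ be a simply connected space of finite rational type whose cohomology contains a periodicity class. Let $y\in H^r(Y)$ be such a class of minimal degree. Then $y:Y_\Q\to K(\Q,r)$ has a section up to homotopy, and every periodicity class is a scalar multiple of a power of $y$.
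\end{Th}

\begin{proof}
Apply Corollary \ref{persul} to the minimal model of $Y$. The algebra $\Q[t]$ is the minimal model of $K(\Q,r)$. Hence $\psi$ is realised by a map $K(\Q,r)\to Y_\Q$ which pulls $y$ back to the fundamental class.
\end{proof}

For even $r\geq2$ and $k\geq2$, let $P(r,k)$ be the homotopy fibre of the $k$-th power map $K(\Q,r)\to K(\Q,kr)$. Its minimal model is $\Lambda(t,v)$ with $dv=t^k$, and its cohomology is $\Q[t]/(t^k)$. For example,
$$P(r,2)=S^r_\Q\quad\text{and}\quad P(2,k)=\mathbb{C}P^{k-1}_\Q.$$
The group $\pi_{kr-1}(P(r,k))\cong\Q$ is spanned by the $k$-fold higher Whitehead product of a generator of $\pi_r$ with itself, see \cite{aa}.

From now on, $X$ is simply connected with finite-dimensional rational cohomology, and $N$ is the largest integer with $H^N(X)\neq0$.

\begin{Th}\label{main}
Let $n>N$. A nonzero element $\al\in\pi_n(X_\Q)$ is symmetric if and only if $n+1=kr$, with $k\geq2$ and $r$ even, and there is a fibration of simply connected rational spaces
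$$F\to Y\to K(\Q,r)$$
with a section, such that
\begin{enumerate}[leftmargin=*]
\item[i)] $X_\Q$ is homotopy equivalent to its pullback along $P(r,k)\to K(\Q,r)$,
\item[ii)] $\al$ is in the image of $\pi_n(P(r,k))$ under the induced section $P(r,k)\to X_\Q$.
\end{enumerate}
The fibration can be chosen so that $H^j(F)=0$ for $j>r-2$ and
$$H^*(X)\cong H^*(F)\t\Q[t]/(t^k)$$
as graded $\Q[t]$-modules.
\end{Th}

The proof is given in Section \ref{proof}. We first record the resulting degree bounds.

\begin{Co}\label{bound}
Let $\al\in\pi_n(X_\Q)$ be a nonzero symmetric element.
\begin{enumerate}[leftmargin=*]
\item[i)] One has $n\leq2N-1$.
\item[ii)] If $n=2N-1$, then $N$ is even and $X_\Q\simeq S^N_\Q$.
\item[iii)] If the rational Hurewicz homomorphism of $X$ vanishes in even degrees, then $n\leq N$.
\end{enumerate}
\end{Co}

\begin{proof}
Since $\al\neq0$, we have $N\geq2$, so we may assume that $n>N$. Let $N_F$ be the top degree of $H^*(F)$ in Theorem \ref{main}. Then $N=(k-1)r+N_F$, and
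$$n+1=kr\leq2(k-1)r\leq2N.$$
Equality forces $k=2$ and $N_F=0$. In that case $F$ is contractible and $X_\Q\simeq P(N,2)$. This proves i) and ii). Finally, the retract $P(r,k)$ of $X_\Q$ has nonzero Hurewicz homomorphism in the even degree $r$, which proves iii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Suppose that $\al$ is symmetric, and let
$$X_\Q\to Y\xto{e}K(\Q,m),\qquad m=n+1,$$
be a fibration as in Definition \ref{sym}. The Gottlieb groups of $X_\Q$ vanish in even degrees \cite[Proposition 29.8]{fht}, so $m$ is even. As $m\geq N+2$, Lemma \ref{gysin} shows that $e$ is a periodicity class and that $H^*(X)=H^*(Y)/(e)$.

By Theorem \ref{periodic} we have $m=kr$ and $e=cy^k$, where $y\in H^r(Y)$ is a periodicity class and $y:Y\to K(\Q,r)$ has a homotopy section. If $k=1$, then $e$ also has a homotopy section, and the connecting homomorphism is zero. Since $\al\neq0$, we conclude that $k\geq2$.

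Composing $e$ with a self-equivalence of $K(\Q,m)$ multiplies $\al$ by a nonzero scalar, so we may assume that $c=1$. Replace $y$ by a fibration, with fibre $F$ and section $\sigma$. The existence of $\sigma$ shows that $F$ is simply connected. Now $X_\Q$ is the homotopy fibre of the composite
\begin{equation}\label{comp}
Y\xto{y}K(\Q,r)\to K(\Q,kr).
\end{equation}
It is therefore the pullback of $Y$ to $P(r,k)$, which is i). The section $\sigma$ is a map over $K(\Q,kr)$, and on homotopy fibres it gives the induced section $P(r,k)\to X_\Q$. Naturality of the connecting homomorphism gives ii).

Since $y$ is a periodicity class, $H^*(Y)$ is a free $\Q[y]$-module on a basis of $H^{<r}(Y)$. The Gysin sequence of $S^{r-1}_\Q\to F\to Y$ gives $H^*(F)=H^*(Y)/(y)$. Hence
$$H^*(X)=H^*(Y)/(y^k)\cong H^*(F)\t\Q[y]/(y^k).$$
The top degree of $H^*(F)$ is thus $N-(k-1)r$. This is at most $r-2$, because $N\leq kr-2$.

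Conversely, suppose that i) and ii) hold. Then $X_\Q$ is the homotopy fibre of (\ref{comp}). By the same naturality, the connecting homomorphism sends the fundamental class to the image of a generator of $\pi_n(P(r,k))$. This image is symmetric, and $\al$ is a multiple of it. \qed

\subsection{Examples}

Let $F$ be any simply connected finite complex of dimension at most $r-2$, and put $X=F_\Q\times P(r,k)$. Then $N\leq kr-2$, and $X$ has a nonzero symmetric element of degree $kr-1$. So all the values of $r$ and $k$ and all the fibres allowed by Theorem \ref{main} occur, whether or not $F$ is formal or elliptic.

The hypothesis $n>N$ cannot be weakened. For odd $N\geq3$ the fundamental class of $S^N$ is symmetric, and no $P(r,k)$ is a retract of $S^N_\Q$.

\subsection{Relation to the full conjecture}

The spaces $P(m,\ell)$, $\ell\geq2$, interpolate between $S^m_\Q$ and $K(\Q,m)$. The hypothesis of Corollary \ref{bound} i) can be weakened accordingly.

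\begin{Pro}\label{finite}
Let $n\geq2N$ be odd and let $0\neq\al\in\pi_n(X_\Q)$. Then there is an $\ell\geq2$ such that no fibration over $P(n+1,\ell)$ with fibre $X_\Q$ has a connecting homomorphism sending the fundamental class in $\pi_{n+1}$ to $\al$.
\end{Pro}

\begin{proof}
Put $m=n+1$, and suppose that such a fibration exists for every $\ell$. Its base is formal, so it has a model $(\Q[e]/(e^\ell)\t\Lambda V,D_\ell)$, where $(\Lambda V,d)$ is the minimal model of $X$. For $v\in V$ write
$$D_\ell v=dv+\sum_{1\leq i<\ell}e^i\,\theta_{i,\ell}(v).$$
After a change of sign if necessary, $\theta_{1,\ell}(v)=\al(v)$ for $v\in V^n$.

Let $\kk$ be the ultrapower of $\Q$ for a nonprincipal ultrafilter on the indices $\ell$. For fixed $v$ and $i$, the elements $\theta_{i,\ell}(v)$ lie in $(\Lambda V)^{|v|+1-im}$. This space is finite-dimensional, and is zero for large $i$. They therefore define elements $\theta_i(v)\in\kk\t\Lambda V$, and
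$$De=0,\qquad Dv=dv+\sum_{i\geq1}e^i\,\theta_i(v)$$
defines a derivation of $M=\kk[e]\t\Lambda V$. For each $v$, the condition $D^2v=0$ is a finite system of polynomial equations in the coefficients. These equations hold for $D_\ell$ when $\ell$ is large, so they hold for $D$. Since $Dv$ involves only $e$ and generators of degree less than $|v|$, the cdga $M$ is a Sullivan algebra. It satisfies (\ref{M}) and (\ref{alpha}) over $\kk$.

By Lemma \ref{gysin} and Corollary \ref{persul}, we have $m=kr$ and $e=cy^k$ in $H(M)$, for a periodicity class $y$. The class $y^{k-1}$ has degree less than $m$, so it is nonzero in $H(M)/(e)=H^*(X)\t\kk$. Thus $(k-1)r\leq N$, and $m>2N$ forces $k=1$. The morphism $\psi:M\to\kk[t]$ then kills every generator of degree less than $m$, while $\psi(e)\neq0$. Applying $\psi$ to (\ref{alpha}) gives $\al=0$, a contradiction.
\end{proof}

For $\ell=2$, a fibration as in Proposition \ref{finite} exists exactly when $\al$ is a Gottlieb element. The $2N$-conjecture is thus the assertion that one can always take $\ell=2$. Our argument inverts $e$ and does not give this.

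\end{document}
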